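\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Fluctuations of elephant random walks on groups}
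\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fluctuations of the distance travelled by an elephant random walk on a Cayley tree of degree $d\geq3$. The central limit theorem for simple random walk remains valid, with the same variance, for every memory parameter $p<(3d+1)/(4d)$. Above this value the fluctuations are larger, and their limit is an explicit quadratic form in the limit of the step counts. This settles two open problems of Mukherjee and shows that the transition is not at the predicted value $(d+1)/(2d)$. More generally, we find the limit law of the distance on hyperbolic groups, and of the logarithmic norm of matrix products, for finitely supported steps and every reinforcement parameter $\alpha<1$. The transition occurs at $\alpha=1-1/(2k)$, where $k$ is the degree of the first non-constant term in the expansion of the speed as a function of the step law. For word metrics on acylindrically hyperbolic groups, we obtain the limit law when $\alpha<3/4$, and for all $\alpha<1$ when the gradient of the speed does not vanish.
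\end{abstract}

\maketitle

\section{Introduction}
\label{secintro}

Sch\"utz and Trimper \cite{ST} proposed the elephant random walk (ERW) as a model of a walk on $\ZZ$ that remembers its whole history. Mukherjee \cite{Muk} carried the model over to a group $G$ with a finite symmetric generating set $\cA$ of size $d$. The step $X_1$ is uniform on $\cA$. To produce $X_{n+1}$, one of $X_1,\ldots,X_n$ is drawn uniformly. It is kept with probability $p$, and is otherwise replaced by a uniform choice among the remaining $d-1$ generators. We write $S_n:=X_1\cdots X_n$ for the position and $|S_n|$ for its word length. We take $p\in[0,1)$ and put
\[
\alpha:=\frac{dp-1}{d-1}.
\]

Consider first $G=\ZZ^{*d_1}*\ZZ_2^{*d_2}$ with its standard generators, where $d=2d_1+d_2\geq3$. Its Cayley graph is the $d$-regular tree. (The steps are multiplied in the opposite order in \cite{Muk}, which does not change $|S_n|$ on these groups.) Mukherjee proved that $|S_n|/n\to(d-2)/d$ almost surely, and that
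\begin{equation}
\label{eqMuk}
\EE\left|\frac{|S_n|}{n}-\frac{d-2}{d}\right|^r=O\bigl((v_n/n)^r\bigr),
\qquad
v_n:=\begin{cases}
\sqrt n,&\alpha<1/2,\\
\sqrt{n\log(n+1)},&\alpha=1/2,\\
n^\alpha,&\alpha>1/2,
\end{cases}
\end{equation}
for $r\in[1,2]$. He obtained a matching lower bound for $r<2$ and $p$ close to $1/d$. Guided by simulations, he asked whether \eqref{eqMuk} gives the true order for all $p$ and all $r\geq1$ \cite[Open problem 2.1]{Muk}. He also asked for the limit law of the fluctuations \cite[Open problem 2.3]{Muk}. His other problem, on return probabilities, was solved by Peres and Qin \cite{PQ}. The infinite dihedral group, where $d=2$, is studied in \cite{MTal}.

The scale $v_n$ is that of the centered step counts
\[
\Delta_n(a):=\#\{i\leq n:X_i=a\}-n/d,\qquad a\in\cA.
\]
For $\alpha>1/2$, the vector $\Delta_n/n^\alpha$ converges almost surely to a random vector $W$. Our first result shows that the distance is much less sensitive to memory than these counts. For $y\in\RR^{\cA}$, put $y^\pm(a):=(y(a)\pm y(a^{-1}))/2$ and
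\begin{equation}
\label{defPitree}
\Pi_{\rm tree}(y):=\frac{2(d-1)}{d-2}\,|y^-|^2-\frac{2(d-1)(d-2)}{(d-1)^2+1}\,|y^+|^2,
\end{equation}
where $|\cdot|$ is the Euclidean norm. Throughout, $Z$ is a standard Gaussian variable independent of $W$, and $\Longrightarrow$ stands for convergence in law.

\begin{theorem}
\label{thmtree}
Let $S$ be an elephant random walk on $\ZZ^{*d_1}*\ZZ_2^{*d_2}$, with $d\geq3$ and $p\in[0,1)$. Put $T_n:=|S_n|-n(d-2)/d$ and $\sigma:=2\sqrt{d-1}/d$.
\begin{enumerate}[(i)]
\item If $p<(3d+1)/(4d)$, that is, $\alpha<3/4$, then $T_n/\sqrt n\Longrightarrow\sigma Z$.
\item If $\alpha=3/4$, then $T_n/\sqrt n\Longrightarrow\sigma Z+\frac98\Pi_{\rm tree}(W)$.
\item If $\alpha>3/4$, then
\[
\lim_{n\to\infty}\frac{T_n}{n^{2\alpha-1}}=\frac{\alpha^2}{2\alpha-1}\Pi_{\rm tree}(W)\qquad\text{almost surely}.
\]
\end{enumerate}
In each case all moments converge. Moreover, for every $r>0$ there is $c\in(0,\infty)$ such that
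\[
\EE\left|\frac{|S_n|}{n}-\frac{d-2}{d}\right|^r\sim c\,n^{-r\min\{1/2,\,2(1-\alpha)\}}.
\]
\end{theorem}

Thus the order in \eqref{eqMuk} is correct for $p<(d+1)/(2d)$, and is too large for every $p\geq(d+1)/(2d)$ and every $r$. In the former range, part (i) confirms the limit suggested by the simulations in \cite{Muk}.

The value $3/4$ is explained by a general theorem. Let $\cA$ now be any finite alphabet with at least two letters, and let $\mu$ be a probability vector on $\cA$ with full support. Fix $\alpha<1$ such that $(1-\alpha)\mu+\alpha x$ is a probability vector whenever $x$ is one. Let $N_n$ be the vector of letter counts of $X_1,\ldots,X_n$, and set $\Delta_n:=N_n-n\mu$. We assume that the conditional law of $X_{n+1}$ given the past is
\begin{equation}
\label{defq}
q_0:=\mu,\qquad q_n:=\mu+\frac{\alpha\Delta_n}{n},\quad n\geq1.
\end{equation}
For uniform $\mu$ this is the elephant rule. For $\alpha\in[0,1)$ it is step reinforcement: a uniformly chosen past step is copied with probability $\alpha$, and otherwise a fresh step with law $\mu$ is taken. By the classical theory of urns \cite{Jan}, $\Delta_n/v_n$ has a limit in law, which we again call $W$. It is Gaussian for $\alpha\leq1/2$, and it is an almost sure limit for $\alpha>1/2$.

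Let $F$ be a real function on finite words, vanishing on the empty word, and write
\[
\Psi(w,w'):=F(ww')-F(w)-F(w')
\]
for its defect of additivity. Under $\PP_\eta$, the letters are i.i.d.\ with law $\eta$. We consider two conditions, both of which concern i.i.d.\ letters only. They require a constant $c>0$ and a closed ball $U$, centered at $\mu$ and contained in the relative interior of the simplex, such that
\begin{align}
\sup_{\eta\in U}\ \sup_{m,n}\ \EE_\eta\exp\bigl(c|\Psi(X_1\cdots X_m,X_{m+1}\cdots X_{m+n})|\bigr)&<\infty,\tag{H1}\label{H1}\\
\sup_{\eta\in U}\ \sup_{w}\ \sup_n\ \EE_\eta\exp\bigl(c|\Psi(w,X_1\cdots X_n)|\bigr)&<\infty.\tag{H2}\label{H2}
\end{align}
Condition \eqref{H1} is the locally uniform deviation inequality of Mathieu and Sisto \cite{MS}, and \eqref{H2} implies it. Under \eqref{H1}, the limits
\[
\lambda(\eta):=\lim_{n\to\infty}\frac{\EE_\eta F(X_1\cdots X_n)}{n},\qquad
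\sigma^2(\eta):=\lim_{n\to\infty}\frac{\Var_\eta F(X_1\cdots X_n)}{n}
\]
exist on $U$, and the speed $\lambda$ is continuously differentiable (Lemma~\ref{lemiid}). Put $V:=\{y\in\RR^{\cA}:\sum_ay(a)=0\}$. Let $h\in\RR^{\cA}$ be the gradient of $\lambda$ at $\mu$ along $V$, normalized by $\langle h,\mu\rangle=0$, and set
\[
\sigma^2:=\sigma^2(\mu),\qquad \sigma_h^2:=\sum_a\mu(a)h(a)^2.
\]

\begin{theorem}
\label{thmgeneral}
Assume \eqref{H1}, and put $T_n:=F(X_1\cdots X_n)-n\lambda(\mu)$.
\begin{enumerate}[(i)]
\item If $\alpha<1/2$, then
\[
\frac{T_n}{\sqrt n}\Longrightarrow\left(\sigma^2+\frac{2\alpha}{1-2\alpha}\sigma_h^2\right)^{1/2}Z.
\]
\item Suppose that $h\neq0$. If $\alpha=1/2$, then $T_n/\sqrt{n\log n}\Longrightarrow\sigma_hZ$. If $\alpha>1/2$, then $T_n/n^\alpha\to\langle h,W\rangle$ almost surely.
\item If $h=0$ and $\alpha<3/4$, then $T_n/\sqrt n\Longrightarrow\sigma Z$.
\item Assume \eqref{H2}, and suppose that
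\[
\lambda(\mu+y)=\lambda(\mu)+\Pi(y)+o(|y|^k),\qquad y\to0\text{ in }V,
\]
where $\Pi$ is a homogeneous polynomial of degree $k\geq2$, possibly zero. Put $\alpha_k:=1-1/(2k)$ and $\gamma:=1-k(1-\alpha)$. Then
\[
\frac{T_n}{\sqrt n}\Longrightarrow
\begin{cases}
\sigma Z,&\alpha<\alpha_k,\\
\sigma Z+2\alpha^k\Pi(W),&\alpha=\alpha_k,
\end{cases}
\]
whereas $T_n/n^\gamma\to\alpha^k\Pi(W)/\gamma$ almost surely if $\alpha>\alpha_k$.
\end{enumerate}
In each case the normalized variables are bounded in $L^r$ for every $r<\infty$. For $\alpha>1/2$, a homogeneous polynomial which is non-zero on $V$ does not vanish almost surely at $W$.
\end{theorem}

The thresholds $1-1/(2k)$ are also those found for functions of Hermite rank $k$ of long-range dependent Gaussian sequences \cite{DM}. The next proposition lists the main examples.

\begin{proposition}
\label{propexamples}
In the following cases, identify a word with the product of its letters.
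\begin{enumerate}[(i)]
\item Let $G$ be a finitely generated acylindrically hyperbolic group, generated by $\cA$ as a semigroup. Any word length $F(w)=|w|$ satisfies \eqref{H1}.
\item Let $\cA$ consist of isometries of a separable geodesic Gromov hyperbolic space with base point $o$. Suppose that the semigroup generated by $\cA$ contains two loxodromic elements with disjoint fixed point sets. Then $F(w)=\dist(o,wo)$ satisfies \eqref{H2}.
\item Let $\cA\subset GL_D(\RR)$, $D\geq2$, generate a strongly irreducible and proximal semigroup. Then $F(w)=\log\|w\|$ satisfies \eqref{H2}.
\end{enumerate}
\end{proposition}

The function $\lambda$ is real-analytic near $\mu$ in case (iii), by Peres \cite{Per}. By Gou\"ezel \cite{Gou}, the same holds for a word metric on a non-elementary hyperbolic group generated by $\cA$ as a semigroup. In these two settings, either $h\neq0$ or the expansion in Theorem~\ref{thmgeneral}(iv) is available, so every $\alpha<1$ is covered. For $\alpha=0$, the central limit theorems are due to Sawyer and Steger \cite{SS}, Bj\"orklund \cite{Bj}, Benoist and Quint \cite{BQ}, Mathieu and Sisto \cite{MS}, and Le Page \cite{LP}. We know of no earlier limit law for these quantities when $\alpha\neq0$.

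All the regimes come from a single central limit theorem with a random centering. We extend $\lambda$ from $U$ to a Lipschitz function on the simplex in an arbitrary way.

\begin{theorem}
\label{thmcentering}
Assume either \eqref{H2}, or \eqref{H1} and $\alpha<3/4$. Put
\begin{equation}
\label{defY}
Y_n:=F(X_1\cdots X_n)-\sum_{i=0}^{n-1}\lambda(q_i).
\end{equation}
Then $Y_n/\sqrt n$ is bounded in every $L^r$ and converges in law to $\sigma Z$. If $h=0$ or $\alpha>1/2$, then
\[
\left(\frac{Y_n}{\sqrt n},\frac{\Delta_n}{v_n}\right)\Longrightarrow(\sigma Z,W).
\]
\end{theorem}

Our method comes from Qin's work on cover times \cite[Lemma 4.1]{Qin}. He bounds the relative entropy between a stretch of elephant steps on $\ZZ^d$ and independent uniform steps, and uses the bound to transfer estimates for simple random walk. A comparison through densities appears earlier in Curien and Laulin \cite{CL}. With a fixed reference law, the entropy bound grows like $n^{2\alpha-1}$ when $\alpha>1/2$, and so it cannot transfer a limit law. We let the reference law move. The steps that follow time $m$ are compared with independent steps of law $q_m$. For every $\alpha<1$, this comparison is accurate on blocks slightly longer than $\sqrt m$, and there are few enough such blocks for the defects between them to be negligible. Freezing a slowly varying parameter is a familiar device in adaptive algorithms, where the errors are usually handled by a Poisson equation, as in \cite{AM}. The entropy comparison needs no such equation, and no boundary of the group.

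Section~\ref{secnotation} contains the estimates on step counts and on independent steps. Theorems~\ref{thmgeneral} and \ref{thmcentering} are proved in Section~\ref{seccomparison}, and Proposition~\ref{propexamples} in Section~\ref{secexamples}. Section~\ref{sectree} treats Cayley trees.

\section{Notation and preliminary estimates}
\label{secnotation}

We assume \eqref{H1} in this section and the next. Let $\FF_n:=\sigma(X_1,\ldots,X_n)$. For $0\leq l\leq m\leq n$, put
\[
F_{m,n}:=F(X_{m+1}\cdots X_n),\qquad F_n:=F_{0,n},\qquad
\Psi_{l,m,n}:=F_{l,n}-F_{l,m}-F_{m,n}.
\]
We write $\|\cdot\|_r$ for the $L^r(\PP)$ norm, where $r\geq2$ is arbitrary. Constants $c,C>0$ may depend on $F,\mu,\alpha,U$ and $r$, and may vary between occurrences. For $f,g\in\RR^{\cA}$, $\Cov_\eta(f,g)$ is the covariance of $f(X_1)$ and $g(X_1)$ under $\PP_\eta$, and $\Var_\eta f:=\Cov_\eta(f,f)$. The Burkholder and Minkowski inequalities give
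\begin{equation}
\label{eqBurk}
\Bigl\|\sum_id_i\Bigr\|_r\leq C\Bigl(\sum_i\|d_i\|_r^2\Bigr)^{1/2}
\end{equation}
for martingale differences $(d_i)$. Every word of length $n$ has $\PP_\mu$-probability at least $c^n$. Hence \eqref{H1} implies the crude deterministic bounds
\begin{equation}
\label{eqcrude}
|\Psi_{l,m,n}|\leq C(n-l),\qquad |F_{m,n}|\leq C(n-m)^2.
\end{equation}

Our assumption on $\alpha$ forces $\alpha\geq-1$. Put $y_n:=\Delta_n/n$ and $\xi_n:=\delta_{X_n}-q_{n-1}$, where $\delta_a$ is the unit vector at $a$. The $\xi_n$ are bounded martingale differences, and \eqref{defq} gives
\begin{equation}
\label{eqrecursion}
y_{n+1}=\frac{n+\alpha}{n+1}\,y_n+\frac{\xi_{n+1}}{n+1},\qquad n\geq1.
\end{equation}
Equivalently,
\begin{equation}
\label{eqDelta}
\Delta_n=\sum_{i=1}^nc_{i,n}\xi_i,\qquad
c_{i,n}:=\prod_{l=i}^{n-1}\left(1+\frac\alpha l\right)=\left(\frac ni\right)^\alpha\bigl(1+O(1/i)\bigr).
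\end{equation}
Finally, set
\[
\theta:=\min\{1/4,1-\alpha\},\qquad A_n:=\{q_n\in U\}.
\]

\begin{lemma}
\label{lemcounts}
\begin{enumerate}[(i)]
\item For $n\geq1$, $\|y_n\|_r\leq Cv_n/n\leq Cn^{-\theta}$. In particular, $q_n\to\mu$ almost surely, and $\PP(A_n^c)$ decays faster than any power of $n$.
\item If $\alpha>1/2$, then $\Delta_n/n^\alpha\to W$ almost surely. If $\Pi$ is a homogeneous polynomial which is non-zero on $V$, then $\PP(\Pi(W)\neq0)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sum_{i\leq n}(n/i)^{2\alpha}\leq Cv_n^2$, the moment bound follows from \eqref{eqBurk} and \eqref{eqDelta}. As $r$ is arbitrary, Markov's inequality and the Borel--Cantelli lemma complete the proof of (i).

Let $\alpha>1/2$. The martingale $\Delta_n/c_{1,n}=\sum_{i\leq n}\xi_i/c_{1,i}$ is bounded in $L^2$, and $\Gamma(1+\alpha)c_{1,n}\sim n^\alpha$. This gives the convergence, together with
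\[
\EE(W\mid\FF_n)=\frac{\Delta_n}{\Gamma(1+\alpha)c_{1,n}},\qquad
\EE\bigl(|W-\EE(W\mid\FF_n)|^2\mid\FF_n\bigr)\leq Cn^{1-2\alpha}.
\]
Fix a probability vector $x$, and choose words $w_n$ of length $n$ whose letter frequencies tend to $x$. Each has positive probability, because $0<\alpha<1$. Conditionally on $X_1\cdots X_n=w_n$, the vector $n^{\alpha-1}W$ has mean $x-\mu+o(1)$ and variance $O(1/n)$. If $\Pi(W)=0$ almost surely, homogeneity and continuity give $\Pi(x-\mu)=0$. Since $x$ is arbitrary, $\Pi$ vanishes on $V$.
\end{proof}

The next lemma collects what we need about independent steps. Statements of this kind, including the covariance formula for the gradient, are due to Mathieu and Sisto \cite{MS}. Appendix~\ref{appiid} gives a proof with the uniformity required here.

\begin{lemma}
\label{lemiid}
The function $\sigma^2(\cdot)$ is continuous on $U$. The function $\lambda$ is continuously differentiable on $U$, and $\nabla\lambda$ is H\"older continuous with every exponent less than one. For all $\eta\in U$, $n\geq1$ and $f\in\RR^{\cA}$,
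\begin{gather}
|\EE_\eta F_n-n\lambda(\eta)|\leq C,\qquad
\EE_\eta|F_n-n\lambda(\eta)|^r\leq Cn^{r/2},\label{eqiidmean}\\
|\Var_\eta F_n-n\sigma^2(\eta)|\leq C\sqrt n,\label{eqiidvar}\\
\bigl|\Cov_\eta(F_n,\langle f,N_n\rangle)-n\Cov_\eta(\nabla\lambda(\eta),f)\bigr|\leq C|f|\sqrt n.\label{eqiidcov}
\end{gather}
\end{lemma}

\section{Comparison with independent steps}
\label{seccomparison}

We first estimate the entropy of a block of steps relative to the step law at the start of the block. This leads to a martingale approximation of $Y_n$, from which the two general theorems follow.

\subsection{Entropy relative to the current step law}

For $m,b\geq1$, let $P_{m,b}$ be the conditional law of $(X_{m+1},\ldots,X_{m+b})$ given $\FF_m$, and put
\[
Q_{m,b}:=q_m^{\otimes b},\qquad \varepsilon_{m,b}:=\frac{\sqrt b+b|y_m|}{m}.
\]
We write $D(P\Vert Q)$ for relative entropy. The following is a version of \cite[Lemma 4.1(iii)]{Qin} in which the uniform reference law is replaced by $q_m$.

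\begin{lemma}
\label{lementropy}
Let $m,b\geq1$, and abbreviate $P=P_{m,b}$ and $Q=Q_{m,b}$.
\begin{enumerate}[(i)]
\item For $m\leq i\leq m+b$,
\[
|q_i-q_m|\leq\frac{Cb}{m},\qquad
\EE\bigl(|q_i-q_m|^r\mid\FF_m\bigr)^{1/r}\leq C\varepsilon_{m,b}.
\]
\item On $A_m$, we have $D(P\Vert Q)\leq Cb\,\varepsilon_{m,b}^2$.
\item If $b\leq m^{2/3}$, then on $A_m$, every function $f$ on $\cA^b$ satisfies
\[
\|f\|_{L^r(P)}\leq C\|f\|_{L^{2r}(Q)},\qquad
|E_Pf-E_Qf|\leq C\sqrt b\,\varepsilon_{m,b}\|f\|_{L^4(Q)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqrecursion}, $|y_{l+1}-y_l|\leq C/l$, which gives the first bound in (i). The coefficient of $y_l$ in that recursion lies in $[0,1]$ and is at least $1-2/(l+1)$. Iterating from time $m$, we find that $y_i-y_m$ is the sum of a vector of norm at most $2b|y_m|/m$ and of at most $b$ martingale differences, each bounded by $C/m$. The second bound follows from the conditional form of \eqref{eqBurk}.

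On $A_m$, the coordinates of $q_m$ are bounded below. Hence
\begin{equation}
\label{eqchi}
D(q_i\Vert q_m)\leq\chi_i:=\sum_a\frac{(q_i(a)-q_m(a))^2}{q_m(a)}\leq C|q_i-q_m|^2.
\end{equation}
The chain rule for relative entropy and (i) now give (ii).

The density $dP/dQ$ is the product of the factors $q_i(X_{i+1})/q_m(X_{i+1})$, $m\leq i<m+b$. Under $Q$, the conditional second moment of such a factor is $1+\chi_i$. The first bound in (i) holds for every sequence of letters, so
\[
E_Q(dP/dQ)^2\leq(1+Cb^2/m^2)^b\leq C
\]
when $b\leq m^{2/3}$. Cauchy--Schwarz gives the first inequality in (iii). For the second, write $P-Q=(\sqrt P-\sqrt Q)(\sqrt P+\sqrt Q)$ and use $\sum(\sqrt P-\sqrt Q)^2\leq D(P\Vert Q)$. This yields
\[
|E_Pf-E_Qf|\leq D(P\Vert Q)^{1/2}\bigl(\|f\|_{L^2(P)}+\|f\|_{L^2(Q)}\bigr),
\]
and it remains to apply (ii) and the first inequality.
\end{proof}

On longer intervals the entropy need not be small. It can then be absorbed by the exponential moment in \eqref{H1}.

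\begin{lemma}
\label{lemdefect}
Let $l\leq m\leq n$, and suppose that $l=0$ or $n\leq2l$. Then
\[
\|\Psi_{l,m,n}\|_r\leq C(1+K),\qquad K:=\sum_{i=l}^{n-1}\|q_i-q_l\|_{2r}^2.
\]
\end{lemma}

\begin{proof}
The event $A_0$ is certain. For $l\geq1$, the contribution of $A_l^c$ is bounded by \eqref{eqcrude} and Lemma~\ref{lemcounts}(i). On $A_l$, put
\[
R:=\prod_{i=l}^{n-1}\frac{q_i(X_{i+1})}{q_l(X_{i+1})},\qquad
s_i:=\frac{q_i(X_{i+1})}{q_l(X_{i+1})}-1.
\]
Changing measure to independent steps with law $q_l$ and using \eqref{H1}, we get
\[
\EE\bigl(e^{c|\Psi_{l,m,n}|}R^{-1}\mid\FF_l\bigr)\leq C\qquad\text{on }A_l.
\]
Thus $\one_{A_l}(c|\Psi_{l,m,n}|-\log R)_+$ has $L^r$ norm at most $C$. Next, $\log R\leq\sum_is_i$. On $A_l$ we have $|s_i|\leq C|q_i-q_l|$ and, as in \eqref{eqchi}, $0\leq\EE(s_i\mid\FF_i)\leq C|q_i-q_l|^2$. Applying \eqref{eqBurk} to the centered variables gives $\|\one_{A_l}\sum_is_i\|_r\leq C(\sqrt K+K)$.
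\end{proof}

\subsection{A martingale approximation}

Put
\[
\beta:=\frac{1+\theta}{2}\in\left(\frac12,\frac58\right].
\]
For each integer $k\geq0$, divide $(2^k,2^{k+1}]$ into blocks of length $2^{\lfloor\beta k\rfloor}$. List the blocks in increasing order as $(m_j,m_{j+1}]$, $j\geq1$, so that $m_1=1$. Their lengths $b_j$ satisfy $m_j^\beta/4\leq b_j\leq m_j^\beta$. Given $n\geq1$, define $J=J(n)$ by $m_J\leq n<m_{J+1}$, and put $n_j:=\min\{m_{j+1},n\}$. Note that $J\leq Cn^{1-\beta}$.

\begin{lemma}
\label{lemcutting}
Let $\Theta_n:=F_n-F_1-\sum_{j\leq J}F_{m_j,n_j}$. Then
\[
\|\Theta_n\|_r\leq
\begin{cases}
Cn^{1-\beta}&\text{under \eqref{H2}},\\
C(n^{1-\beta}+n^{2\alpha-1})&\text{under \eqref{H1}}.
\end{cases}
\]
\end{lemma}

\begin{proof}
We have $\Theta_n=\sum_{j\leq J}\Psi_{0,m_j,n_j}$. Under \eqref{H2}, apply Lemma~\ref{lementropy}(iii) to the function $f=\Psi(X_1\cdots X_{m_j},\cdot)$. Together with \eqref{eqcrude} on $A_{m_j}^c$, this bounds each term by $C$ in $L^r$.

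Under \eqref{H1}, we make the cuts in a different order. All intervals below are intersected with $(0,n]$. First cut $(0,2^{k+1}]$ at $2^k$, for $k=\lfloor\log_2n\rfloor,\ldots,0$. By Lemmas~\ref{lemdefect} and \ref{lemcounts}(i), the $k$th defect has $L^r$ norm at most $CK_k$, where
\[
K_k:=\sum_{i=1}^{2^{k+1}}\frac{v_i^2}{i^2}.
\]
Next bisect $(2^k,2^{k+1}]$ repeatedly until the pieces are blocks. At the level where the pieces have length $b$, there are $2^k/b$ of them. By Lemmas~\ref{lemdefect} and \ref{lementropy}(i), the defect from bisecting one piece has norm at most
\[
C\left(1+\frac{b^2}{2^{2k}}+\frac{b^3v_{2^k}^2}{2^{4k}}\right)\leq C\left(1+\frac{b^3v_{2^k}^2}{2^{4k}}\right).
\]
Summing over the pieces and over dyadic $b\in(2^{\lfloor\beta k\rfloor},2^k]$ gives at most
\[
C\bigl(2^{(1-\beta)k}+2^{-k}v_{2^k}^2\bigr)\leq C\bigl(2^{(1-\beta)k}+K_k\bigr).
\]
The sum of all these defects is $\Theta_n$. Finally, $\sum_{k\leq\log_2n}K_k$ is $O(\log^3(n+1))$ for $\alpha\leq1/2$, and is $O(n^{2\alpha-1})$ for $\alpha>1/2$.
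\end{proof}

Define
\[
\Phi_j:=F_{m_j,m_{j+1}}-b_j\lambda(q_{m_j}),\qquad
\zeta_j:=\one_{A_{m_j}}\bigl(\Phi_j-\EE(\Phi_j\mid\FF_{m_j})\bigr),\qquad
\varepsilon_j:=\varepsilon_{m_j,b_j}.
\]
Then $(\zeta_j)$ is a sequence of martingale differences for $(\FF_{m_{j+1}})$. By Lemma~\ref{lementropy}(iii) and \eqref{eqiidmean}, on $A_{m_j}$,
\begin{equation}
\label{eqPhi}
\EE(|\Phi_j|^r\mid\FF_{m_j})\leq Cb_j^{r/2},\qquad
|\EE(\Phi_j\mid\FF_{m_j})|\leq C(1+b_j\varepsilon_j).
\end{equation}

\begin{proposition}
\label{propmartingale}
Let $Y_n$ be as in \eqref{defY}. Then
\[
\Bigl\|Y_n-\sum_{j<J}\zeta_j\Bigr\|_r\leq
\begin{cases}
Cn^{(1-\theta)/2}&\text{under \eqref{H2}},\\
C(n^{(1-\theta)/2}+n^{2\alpha-1})&\text{under \eqref{H1}}.
\end{cases}
\]
Moreover, $\|\sum_{j<J}\zeta_j\|_r\leq C\sqrt n$.
\end{proposition}

\begin{proof}
The last assertion follows from \eqref{eqBurk} and \eqref{eqPhi}. For the first, write
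\begin{align*}
Y_n-\sum_{j<J}\zeta_j
={}&\Theta_n+\bigl(F_1-\lambda(\mu)\bigr)+\sum_{j<J}\one_{A_{m_j}^c}\Phi_j
+\bigl(F_{m_J,n}-(n-m_J)\lambda(q_{m_J})\bigr)\\
&+\sum_{j<J}\one_{A_{m_j}}\EE(\Phi_j\mid\FF_{m_j})
+\sum_{j\leq J}\sum_{i=m_j}^{n_j-1}\bigl(\lambda(q_{m_j})-\lambda(q_i)\bigr).
\end{align*}
The first term is covered by Lemma~\ref{lemcutting}. The second is bounded, and the third is bounded in $L^r$ by \eqref{eqcrude} and Lemma~\ref{lemcounts}(i). The fourth has norm at most $Cn^{\beta/2}$, by the argument for \eqref{eqPhi} on $A_{m_J}$ and by \eqref{eqcrude} on its complement.

For the last two terms, use \eqref{eqPhi}, Lemma~\ref{lementropy}(i) and the Lipschitz property of $\lambda$. Their norms are at most
\[
C\sum_{j\leq J}\bigl(1+b_j\|\varepsilon_j\|_r\bigr)
\leq CJ+C\sum_{j\leq J}b_j\bigl(m_j^{\beta/2-1}+m_j^{\beta-1-\theta}\bigr)
\leq C\bigl(n^{1-\beta}+n^{\beta/2}+n^{\beta-\theta}\bigr).
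\]
By the choice of $\beta$, we have $1-\beta=\beta-\theta=(1-\theta)/2>\beta/2$.
\end{proof}

\subsection{The central limit theorem}

Let $\Xi_j:=\sum_{m_j<i\leq m_{j+1}}\xi_i$. We need the conditional covariances of $\zeta_j$ and $\Xi_j$.

\begin{lemma}
\label{lembrackets}
For every $f\in\RR^{\cA}$, almost surely as $j\to\infty$,
\begin{gather*}
b_j^{-1}\EE(\zeta_j^2\mid\FF_{m_j})\longrightarrow\sigma^2,\qquad
b_j^{-1}\EE(\langle f,\Xi_j\rangle^2\mid\FF_{m_j})\longrightarrow\Var_\mu f,\\
b_j^{-1}\EE(\zeta_j\langle f,\Xi_j\rangle\mid\FF_{m_j})\longrightarrow\Cov_\mu(h,f).
\end{gather*}
\end{lemma}

\begin{proof}
Almost surely, $q_{m_j}\to\mu$ and $A_{m_j}$ holds for all large $j$. We drop the index $j$, and write $P,Q$ for $P_{m,b},Q_{m,b}$. Since $\beta<2/3$,
\[
\sqrt b\,\varepsilon\leq Cb^{3/2}/m\longrightarrow0.
\]
By Lemma~\ref{lementropy}(iii), \eqref{eqiidmean} and \eqref{eqiidvar},
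\[
E_P\Phi^2=E_Q\Phi^2+o(b)=b\sigma^2(q_m)+o(b).
\]
Also $(E_P\Phi)^2=o(b)$ by \eqref{eqPhi}. The continuity of $\sigma^2(\cdot)$ gives the first limit. The second follows from
\[
E_P\langle f,\Xi\rangle^2=\sum_{i=m}^{m+b-1}E_P\Var_{q_i}f
\]
and the deterministic bound in Lemma~\ref{lementropy}(i).

For the third, put $\Xi':=N_{m+b}-N_m-bq_m$. The same bound gives $|\Xi-\Xi'|\leq Cb^2/m=o(\sqrt b)$. Since $E_P\Xi=0$, Lemma~\ref{lementropy}(iii) and \eqref{eqiidcov} yield
\[
E_P\bigl(\zeta\langle f,\Xi\rangle\bigr)
=E_P\bigl(\Phi\langle f,\Xi'\rangle\bigr)+o(b)
=E_Q\bigl(\Phi\langle f,\Xi'\rangle\bigr)+o(b)
=b\Cov_{q_m}(\nabla\lambda(q_m),f)+o(b).
\]
We conclude by the continuity of $\nabla\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcentering}]
Under either assumption, the error in Proposition~\ref{propmartingale} is $o(\sqrt n)$. This gives the moment bounds and allows us to replace $Y_n$ by $\sum_{j<J}\zeta_j$. By Lemma~\ref{lembrackets}, the sum of the conditional variances is $\sigma^2n+o(n)$ almost surely. By \eqref{eqPhi}, $\sum_{j<J}\EE\zeta_j^4\leq Cn^{1+\beta}=o(n^2)$. The martingale central limit theorem \cite[Corollary 3.1]{HH} gives $Y_n/\sqrt n\Longrightarrow\sigma Z$.

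After finitely many terms are discarded, the same argument applies conditionally on any event of positive probability in $\FF_m$, for fixed $m$. Thus $Y_n/\sqrt n$ is asymptotically independent of $\Delta_m/v_m$. For $\alpha>1/2$, the latter tends to $W$ almost surely as $m\to\infty$, and the joint convergence follows.

Now suppose that $\alpha\leq1/2$ and $h=0$. Put $a_{j,n}:=(n/m_j)^\alpha/v_n$. For $m_j<i\leq m_{j+1}$, \eqref{eqDelta} gives $c_{i,n}=(n/m_j)^\alpha(1+O(i^{\beta-1}))$. Therefore
\[
\EE\Bigl|\frac{\Delta_n}{v_n}-\sum_{j<J}a_{j,n}\Xi_j\Bigr|^2
\leq\frac C{v_n^2}\Bigl(n^{2\alpha}+n^\beta+\sum_{i\leq n}\Bigl(\frac ni\Bigr)^{2\alpha}i^{2\beta-2}\Bigr)\longrightarrow0.
\]
Comparison with an integral shows that
\[
\max_{j<J}b_ja_{j,n}^2\longrightarrow0,\qquad
\sum_{j<J}b_ja_{j,n}^2\longrightarrow\omega_\alpha:=
\begin{cases}
(1-2\alpha)^{-1},&\alpha<1/2,\\
1,&\alpha=1/2.
\end{cases}
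\]
Fix $t\in\RR$ and $f\in\RR^{\cA}$, and consider the martingale array
\[
\frac{t\zeta_j}{\sqrt n}+a_{j,n}\langle f,\Xi_j\rangle,\qquad j<J.
\]
The sum of its fourth moments tends to zero, since $\EE|\Xi_j|^4\leq Cb_j^2$. By Lemma~\ref{lembrackets}, the sum of its conditional variances tends to $t^2\sigma^2+\omega_\alpha\Var_\mu f$. Indeed, the cross terms are $o(b_j)a_{j,n}/\sqrt n$ because $h=0$, and their sum tends to zero by Cauchy--Schwarz. The martingale central limit theorem and the Cram\'er--Wold device prove the joint convergence. They also show that
\begin{equation}
\label{eqWvar}
\Var\langle f,W\rangle=\omega_\alpha\Var_\mu f,\qquad\alpha\leq1/2.\qedhere
\end{equation}
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thmgeneral}]
We first remove the linear part of the speed. Put
\[
F^\perp(a_1\cdots a_n):=F(a_1\cdots a_n)-\sum_{i=1}^nh(a_i).
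\]
This function has the same defects as $F$. Its speed is $\lambda(\eta)-\langle h,\eta\rangle$, whose gradient at $\mu$ vanishes. By \eqref{eqiidcov}, its asymptotic variance at $\mu$ is $\sigma^2-\sigma_h^2$. Let $Y_n^\perp$ be the variable \eqref{defY} for $F^\perp$, and set
\[
\rho(y):=\lambda(\mu+y)-\lambda(\mu)-\langle h,y\rangle,\qquad
\Lambda_n:=\sum_{i=1}^{n-1}\rho(\alpha y_i).
\]
Since $\langle h,\mu\rangle=0$, we have the exact identity
\begin{equation}
\label{eqdecomposition}
T_n=Y_n^\perp+\langle h,\Delta_n\rangle+\Lambda_n.
\end{equation}
Suppose that $|\rho(y)|\leq C|y|^s$ for some $s>1$. Lemma~\ref{lemcounts}(i) then gives
\begin{equation}
\label{eqLambda}
\|\Lambda_n\|_r\leq C\sum_{i\leq n}(v_i/i)^s,
\end{equation}
which is $o(\sqrt n)$ whenever $\alpha<1-1/(2s)$. By Lemma~\ref{lemiid}, every $s\in(1,2)$ is allowed.

If $\alpha<3/4$, it follows that $\|\Lambda_n\|_r=o(\sqrt n)$. Apply Theorem~\ref{thmcentering} to $F^\perp$. For $\alpha<1/2$, \eqref{eqdecomposition} and \eqref{eqWvar} give a centered Gaussian limit with variance
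\[
\sigma^2-\sigma_h^2+\frac{\sigma_h^2}{1-2\alpha}.
\]
This proves (i). The same decomposition proves (iii), and (ii) for $\alpha=1/2$.

Let $\alpha>1/2$. Proposition~\ref{propmartingale} gives $\|Y_n^\perp\|_r\leq C(\sqrt n+n^{2\alpha-1})$. Together with \eqref{eqLambda} for $s=3/2$, this shows that $\|Y_n^\perp+\Lambda_n\|_r\leq Cn^{\alpha'}$ for some $\alpha'<\alpha$ independent of $r$. By the Borel--Cantelli lemma, $Y_n^\perp+\Lambda_n=o(n^\alpha)$ almost surely. The rest of (ii) follows.

In (iv) we have $h=0$, and \eqref{eqLambda} holds with $s=k$. This settles the case $\alpha<\alpha_k$. If $\alpha\geq\alpha_k$, then $\gamma\geq1/2$ and $\|\Lambda_n\|_r\leq Cn^\gamma$. Moreover, $i^{1-\alpha}y_i\to W$ almost surely, so
\[
i^{1-\gamma}\rho(\alpha y_i)\longrightarrow\alpha^k\Pi(W),\qquad
\frac{\Lambda_n}{n^\gamma}\longrightarrow\frac{\alpha^k}{\gamma}\Pi(W)
\qquad\text{almost surely}.
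\]
For $\alpha=\alpha_k$, we have $\gamma=1/2$, and we use the joint convergence in Theorem~\ref{thmcentering}. For $\alpha>\alpha_k$, the bounds $\|Y_n\|_r\leq C\sqrt n$ imply that $Y_n=o(n^\gamma)$ almost surely.

In every case, the three terms in \eqref{eqdecomposition} are bounded in $L^r$ after normalization. The last assertion of the theorem is Lemma~\ref{lemcounts}(ii).
\end{proof}

\begin{question}[Step laws with infinite support]
Does Theorem~\ref{thmgeneral} extend to step-reinforced products of matrices whose step law has compact support and no atoms?
\end{question}

Our proof does not cover this case. The conditional laws $q_i$ then keep acquiring new atoms, and the relative entropy in Lemma~\ref{lementropy} is infinite.

\section{Hyperbolic spaces and products of matrices}
\label{secexamples}

In this section the steps are independent, and $S_n=X_1\cdots X_n$. For a metric space with base point $o$, write
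\[
(x,z)_o:=\tfrac12\bigl(\dist(o,x)+\dist(o,z)-\dist(x,z)\bigr).
\]
If $F(w)=\dist(o,wo)$, then $\Psi(w,w')=-2(w^{-1}o,w'o)_o$.

Part (i) of Proposition~\ref{propexamples} is the main result of the second part of \cite{MS}. Under its hypotheses, Mathieu and Sisto prove that there is a constant $C$ such that
\[
\PP_\eta\bigl(|S_m|+|S_m^{-1}S_n|-|S_n|\geq t\bigr)\leq Ce^{-t/C}
\]
for all $m\leq n$, all $t\geq0$, and all $\eta$ with support $\cA$ in a neighborhood of $\mu$. This is \eqref{H1}. For the other two parts, estimates for a single step law are well known. We check that they hold uniformly near $\mu$. The drift argument in the first proof is of the kind used by Sunderland \cite{Sun}.

\begin{proof}[Proof of Proposition~\ref{propexamples}(ii)]
Let $\mathcal O$ be the orbit of $o$ under the group generated by $\cA$. Put $z_n:=S_no$ and $B:=\max_{a\in\cA}\dist(o,ao)$. We use two results of Maher and Tiozzo \cite[Theorem 1.2 and Section 5]{MT}: the speed $\lambda(\mu)$ is positive, and
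\[
\lim_{t\to\infty}\ \sup_{x\in\mathcal O}\ \sup_n\ \PP_\mu\bigl((x,z_n)_o\geq t\bigr)=0.
\]
As $(x,z_n)_o\leq Bn$, the second gives $\sup_{x\in\mathcal O}\EE_\mu(x,z_n)_o=o(n)$. By subadditivity, $\EE_\mu\dist(o,z_n)\geq n\lambda(\mu)$. We may therefore fix $N$ such that
\[
\EE_\eta\bigl(\dist(x,z_N)-\dist(x,o)\bigr)=\EE_\eta\bigl(\dist(o,z_N)-2(x,z_N)_o\bigr)
\]
is at least $2$ for $\eta=\mu$ and all $x\in\mathcal O$. The variable is bounded by $BN$ and depends on $N$ letters. Its mean is thus at least $1$ for all $x\in\mathcal O$ and all $\eta$ in a small ball $U$.

It follows that $\dist(x,z_{iN})-i$ is a submartingale with bounded increments. Put $u:=1/(2N)$. Azuma's inequality and a union bound give, uniformly in $x\in\mathcal O$ and $\eta\in U$,
\begin{equation}
\label{eqprogress}
\PP_\eta\bigl(\dist(x,z_i)\geq\dist(x,o)+ui-s\text{ for all }i\geq0\bigr)\geq1-Ce^{-cs},\qquad s\geq0.
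\end{equation}

Fix $x\in\mathcal O$ and an integer $t\geq1$, and put $s:=ut/5$ and $\ell:=\dist(o,z_t)$. Apply \eqref{eqprogress} to $x$, and then to $S_t^{-1}o$ for the steps after time $t$. With probability at least $1-Ce^{-cs}$,
\begin{equation}
\label{eqtwoevents}
(x,z_t)_o\leq\frac{\ell-4s}{2}\leq\ell-2s,\qquad
(z_i,z_{i+1})_o\geq\ell-s-B+u(i-t)\quad(i\geq t).
\end{equation}
Let $\delta$ be such that $(x,z)_o\geq\min\{(x,z')_o,(z',z)_o\}-\delta$ for all points $x,z,z'$. For sufficiently small $\epsilon>0$, the chain inequality used to construct visual metrics \cite[Chapter 7]{GH} gives
\[
e^{-\epsilon(z_t,z_n)_o}\leq2\sum_{i=t}^{n-1}e^{-\epsilon(z_i,z_{i+1})_o},\qquad n>t.
\]
On the event \eqref{eqtwoevents}, we obtain $(z_t,z_n)_o\geq\ell-s-C$. If $t$ is larger than a constant, this exceeds $(x,z_t)_o+\delta$. The definition of $\delta$ then forces
\[
(x,z_n)_o\leq(x,z_t)_o+\delta\leq Bt+\delta,\qquad n>t.
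\]
For $n\leq t$, the bound $Bt$ is trivial. Hence $(x,z_n)_o$ has an exponential tail, uniformly in $x$, $n$ and $\eta$. This is \eqref{H2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propexamples}(iii)]
Let matrices act on row vectors. We use the operator norm, since another norm changes $F$ by a bounded amount. Write $\vartheta(x,x')$ for the sine of the angle between two lines. Le Page's contraction estimate \cite{LP}, \cite[Chapter V, Proposition 2.3]{BL} provides $\epsilon>0$ and $N\geq1$ such that
\[
\sup_{\vartheta(x,x')>0}\EE_\eta\left(\frac{\vartheta(xS_N,x'S_N)}{\vartheta(x,x')}\right)^\epsilon<1
\]
for $\eta=\mu$. The ratio is uniformly bounded, so the supremum is continuous in $\eta$. It therefore stays bounded away from $1$ on a small ball $U$. By iteration, $\vartheta_i:=\vartheta(xS_i,x'S_i)$ satisfies $\EE_\eta\vartheta_i^\epsilon\leq Ce^{-ci}$, and so
\[
\PP_\eta\bigl(\vartheta_i>e^{-ci/(2\epsilon)}\bigr)\leq Ce^{-ci/2}.
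\]
Since $\vartheta_i\leq1$, the sum $\sum_i\vartheta_i$ has an exponential tail, uniformly in $x,x'$ and $\eta$. For each $a\in\cA$, the function $\log(|xa|/|x|)$ is Lipschitz for $\vartheta$. Thus, for unit vectors $x,x'$,
\begin{equation}
\label{eqtwovectors}
\sup_n\bigl|\log|xS_n|-\log|x'S_n|\bigr|\leq C\sum_{i\geq0}\vartheta_i.
\end{equation}
Given $w$, choose a unit vector $x_0$ with $|x_0w|=\|w\|$, and put $x:=x_0w/\|w\|$. Then $\|wS_n\|\geq\|w\|\,|xS_n|$. Also $\|S_n\|\leq\sqrt D\max_l|e_lS_n|$, where $(e_l)$ is the standard basis. Consequently,
\[
0\leq-\Psi(w,X_1\cdots X_n)\leq\log\sqrt D+\max_{l\leq D}\bigl(\log|e_lS_n|-\log|xS_n|\bigr),
\]
and \eqref{eqtwovectors} gives \eqref{H2}.
\end{proof}

\begin{question}[Mapping class groups at large reinforcement]
For a word metric on a mapping class group covered by Proposition~\ref{propexamples}(i), what is the limit law when $h=0$ and $\alpha\geq3/4$?
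\end{question}

By Theorem~\ref{thmgeneral}(iv), it would be enough to establish \eqref{H2} and a Taylor expansion of the speed at $\mu$.

\section{Fluctuations on Cayley trees}
\label{sectree}

Let $G=\ZZ^{*d_1}*\ZZ_2^{*d_2}$ with $d\geq3$, let $F$ be the word length, and let $\mu$ be uniform on the standard generators. Write $\bar a:=a^{-1}$ and $\kappa:=d-1$. It remains to expand the speed to second order. We use the classical equations for hitting probabilities on free groups \cite{DyM}.

\begin{lemma}
\label{lemtreespeed}
As $y\to0$ in $V$,
\[
\lambda(\mu+y)=\frac{d-2}{d}+\Pi_{\rm tree}(y)+O(|y|^3).
\]
\end{lemma}

\begin{proof}
Put $\eta:=\mu+y$ and $\varphi_a:=\PP_\eta(S_n=a\text{ for some }n)$. Simple random walk on the tree has spectral radius $2\sqrt\kappa/d<1$. Summing over paths therefore expresses $\varphi_a$ and the Green function as power series in $\eta$ that converge near $\mu$. In particular, the walk is transient, and the first letter of the reduced form of $S_n$ is eventually constant. Let $\nu_a$ be the probability that this letter is $a$. The Markov property gives
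\begin{equation}
\label{eqhitting}
\varphi_a=\eta(a)+\varphi_a\sum_{b\neq a}\eta(b)\varphi_{\bar b},\qquad
\nu_a=\varphi_a(1-\nu_{\bar a}).
\end{equation}
At $y=0$, we have $\varphi_a=1/\kappa$ and $\nu_a=1/d$. Since $\nu_a=\varphi_a(1-\varphi_{\bar a})/(1-\varphi_a\varphi_{\bar a})$, the vector $\nu$ is also analytic near $y=0$.

Reversing the order of the steps shows that the last and the first letter of the reduced form of $S_n$ have the same law. A step decreases the length exactly when it cancels the last letter, and increases it by one otherwise. Hence
\begin{equation}
\label{eqtreespeed}
\lambda(\eta)=1-2\sum_a\eta(\bar a)\nu_a=\frac{d-2}{d}-2\sum_ay(\bar a)\left(\nu_a-\frac1d\right),
\end{equation}
where we used $\sum_a\nu_a=1$ and $\sum_ay(a)=0$.

Let $f$ and $g$ be the terms of first order in $y$ of $\varphi$ and $\nu$, and put $s:=\sum_af(a)$. Linearizing \eqref{eqhitting} gives
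\[
\kappa^2f(a)+f(\bar a)=\frac{d(\kappa^2-1)}{\kappa}\,y(a)+s,\qquad
g(a)+\frac{g(\bar a)}{\kappa}=\frac\kappa d\,f(a).
\]
Summing the first equation over $a$ yields $(\kappa^2+1-d)s=0$, so $s=0$. Separating the even and odd parts under $a\mapsto\bar a$, we find
\[
f^+=\frac{d(\kappa^2-1)}{\kappa(\kappa^2+1)}\,y^+,\quad f^-=\frac d\kappa\,y^-,\qquad
g^+=\frac{\kappa(\kappa-1)}{\kappa^2+1}\,y^+,\quad g^-=\frac{\kappa}{\kappa-1}\,y^-.
\]
Finally, $\sum_ay(\bar a)g(a)=\langle y^+,g^+\rangle-\langle y^-,g^-\rangle$. Substitution in \eqref{eqtreespeed} gives \eqref{defPitree}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmtree}]
Condition \eqref{H2} holds by Proposition~\ref{propexamples}(ii). Under $\PP_\mu$, the length $|S_n|$ can be coupled with a sum of $n$ independent signs, each positive with probability $\kappa/d$. The difference is at most twice the number of visits to the identity, which is geometric. Hence $\sigma^2(\mu)=4(d-1)/d^2$.

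By Lemma~\ref{lemtreespeed}, Theorem~\ref{thmgeneral}(iv) applies with $k=2$ and $\Pi=\Pi_{\rm tree}$. Here $\alpha_2=3/4$ and $\gamma=2\alpha-1$, which gives (i)--(iii). The moments converge because of the bounds in every $L^r$. The form $\Pi_{\rm tree}$ is non-zero on $V$, since the even vectors in $V$ form a space of dimension $d_1+d_2-1\geq1$. Thus none of the three limits is almost surely zero, and the last assertion follows.
\end{proof}

The threshold $3/4$ is not shared by all groups that contain a free subgroup of finite index. Take $G=\ZZ_2*\ZZ_3$, with generators $a,b,b^{-1}$ of respective weights $1-2t,t,t$. Away from the identity, the free factor that contains the last letter evolves as a two-state Markov chain. Its stationary weights are $(1-t)/(2-t)$ and $1/(2-t)$, and the corresponding mean increments of the length are $4t-1$ and $1-3t$. The speed is therefore $2t(1-2t)/(2-t)$, with derivative $-8/25$ at $t=1/3$. So $h\neq0$, and by Theorem~\ref{thmgeneral} the elephant random walk on this group has its transition at $\alpha=1/2$.

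\appendix
\section{Estimates for independent steps}
\label{appiid}

We use an elementary fact. Suppose that $|u_{m+n}-u_m-u_n|\leq K(m+n)^s$ for all $m,n\geq1$, where $0\leq s<1$. Then there is $u$ such that
\begin{equation}
\label{eqalmostadditive}
|u_n-nu|\leq C(s)Kn^s,\qquad n\geq1.
\end{equation}
Indeed, by summing a geometric series, $\lim_k2^{-k}u_{2^kn}$ exists and lies within $C(s)Kn^s$ of $u_n$. This limit is additive in $n$.

\begin{proof}[Proof of Lemma~\ref{lemiid}]
All bounds below are uniform in $\eta\in U$. Put $e_n(\eta):=\EE_\eta F_n$, which is a polynomial in $\eta$. Then
\begin{equation}
\label{eqen}
e_{m+n}-e_m-e_n=\EE_\eta\Psi_{0,m,m+n}.
\end{equation}
By \eqref{H1} and \eqref{eqalmostadditive} with $s=0$, we get $|e_n-n\lambda|\leq C$.

For $1\leq i\leq n$,
\[
F_n=F_{0,i-1}+F(X_i)+F_{i,n}+\Psi_{0,i-1,n}+\Psi_{i-1,i,n}.
\]
Resampling $X_i$ thus changes $F_n$ by a variable of $L^r(\PP_\eta)$ norm at most $C$. The same bound holds for the increments of the martingale $\EE_\eta(F_n\mid\FF_i)$, and \eqref{eqBurk} completes the proof of \eqref{eqiidmean}.

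Let $s_n^2:=\Var_\eta F_n$. By independence and \eqref{H1}, $|s_{m+n}-(s_m^2+s_n^2)^{1/2}|\leq C$. Since $s_n\leq C\sqrt n$, it follows that
\[
|s_{m+n}^2-s_m^2-s_n^2|\leq C\sqrt{m+n}.
\]
Now \eqref{eqalmostadditive} gives \eqref{eqiidvar}. As a uniform limit of polynomials, $\sigma^2(\cdot)$ is continuous.

Fix $y\in V$ and put $\psi_i:=y(X_i)/\eta(X_i)$. These variables are independent and centered under $\PP_\eta$, and are bounded by $C|y|$. For a function $H$ of $n$ letters, differentiation in the direction $y$ gives
\[
\partial_y\EE_\eta H=\EE_\eta\Bigl(H\sum_{i\leq n}\psi_i\Bigr),\qquad
\partial_y^2\EE_\eta H=\EE_\eta\Bigl(H\sum_{i\neq i'}\psi_i\psi_{i'}\Bigr).
\]
The two sums have $L^2$ norms at most $C|y|\sqrt n$ and $C|y|^2n$. Applying this to \eqref{eqen}, with derivatives taken along $V$, we obtain
\[
|\nabla(e_{m+n}-e_m-e_n)|\leq C\sqrt{m+n},\qquad
|\nabla^2(e_{m+n}-e_m-e_n)|\leq C(m+n).
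\]
By the first bound and \eqref{eqalmostadditive}, $\nabla e_n/n$ converges uniformly. Hence $\lambda$ is continuously differentiable and
\begin{equation}
\label{eqgradient}
|\nabla e_n-n\nabla\lambda|\leq C\sqrt n.
\end{equation}
For $y(a)=\eta(a)(f(a)-\langle f,\eta\rangle)$, we have $\partial_ye_n=\Cov_\eta(F_n,\langle f,N_n\rangle)$ and $\partial_y\lambda=\Cov_\eta(\nabla\lambda,f)$. This proves \eqref{eqiidcov}.

Since $e_1$ is affine, the second bound and induction give $|\nabla^2e_{2^k}|\leq Ck2^k$. Together with \eqref{eqgradient}, this yields
\[
|\nabla\lambda(\eta)-\nabla\lambda(\eta')|\leq Ck|\eta-\eta'|+C2^{-k/2},\qquad k\geq1.
\]
Choosing $2^{-k/2}$ of the order of $|\eta-\eta'|$ proves the H\"older continuity.
\end{proof}

\end{document}
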